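# The skew Hadamard conjecture for groups of rank at most five, groups of order $p^7$, and Galois rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is conjectured that an abelian group containing a skew Hadamard difference set is elementary abelian. We prove this for groups of rank at most 5, for groups of order $p^7$, and for all $p$-groups without a direct factor of order $p$. The last class includes the additive groups of all Galois rings that are not fields. In general, we bound the exponent in terms of $p$ and the rank. The same results hold for Paley type partial difference sets of nonsquare order. We also determine exactly which homocyclic $p$-groups, and which abelian groups of rank 3, contain a Paley type partial difference set. The conjecture in full generality is not settled here.

## 1. Introduction

Let $G\ne0$ be an additive abelian group of odd order $v$. Its *rank* is its minimal number of generators.

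- A *skew Hadamard difference set* is a $(v,\frac{v-1}2,\frac{v-3}4)$ difference set $D$ with $G=\{0\}\sqcup D\sqcup(-D)$.
- A *Paley type partial difference set* is a set $D=-D\not\ni0$ whose Cayley graph is strongly regular with parameters $(v,\frac{v-1}2,\frac{v-5}4,\frac{v-1}4)$.

We call either object a *Paley set*. The nonzero squares of a finite field of odd order are the classical example. If $v$ is not a square, as is always the case for a skew Hadamard difference set, then $G$ is a $p$-group. We write an abelian $p$-group as

$$\mathbb Z_{p^{n_1}}\times\dots\times\mathbb Z_{p^{n_r}},\qquad n_1\ge\dots\ge n_r\ge1,\qquad m=n_1+\dots+n_r.\tag{1}$$

**Conjecture.** An abelian group of nonsquare order that contains a Paley set is elementary abelian.

The skew Hadamard case is a long-standing problem, listed as open in October 2026 [5, Problem 14]. For the formulation above see [2, 10].

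### Previous results

The work of Johnsen [6], Camion and Mann [1], and Chen, Xiang and Sehgal [3] shows that a non-elementary group (1) with a skew Hadamard difference set satisfies

$$n_1=n_2\qquad\text{and}\qquad 4n_1\le m+1.\tag{2}$$

The same holds for Paley type partial difference sets of nonsquare order; see [10, 13]. To my knowledge, (2) has been the best restriction on the group since 1994.

Condition (2) proves the conjecture for $m\le5$ and for $r\le3$. It leaves open two groups of order $p^7$, infinitely many types $(n_i)$ in every rank $r\ge4$, and all groups $\mathbb Z_{p^s}^r$ with odd $s\ge3$ and odd $r\ge5$. Salazar-Lazaro [10] derived necessary conditions for the family $\mathbb Z_{p^2}^{2\alpha+1}\times\mathbb Z_p$, without deciding existence.

For square order, non-elementary examples were found by Davis [4] and by Leung and Ma [8]. The latter proved that the groups of rank 2 with a Paley set are exactly the groups $\mathbb Z_{p^s}^2$. Leifman and Muzychuk [7] classified the sets in these groups. The possible orders $v$ are known by work of Polhill [9] and Wang [12]. Which groups occur is the second of the two key problems listed in [11].

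### New results

**Theorem A.** Suppose that the group (1) contains a Paley set and that $m$ is odd. Then:

1. $G\cong A\times B\times\mathbb Z_p$ for some groups $A,B$ with $|A|=|B|$.
2. $n_j\le 1+n_{j+1}+\dots+n_r$ for $1\le j\le r$. Hence $G$ has a direct factor of every order dividing $|G|$.
3. $2(n_t+n_{t+1}+\dots+n_{2t})\le m+1$ for $1\le t\le r/2$.

The Chen–Xiang–Sehgal bound is the case $t=1$ of part 3, combined with $n_1=n_2$.

**Theorem B.** Suppose that the group (1) contains a Paley set, that $m$ is odd, and that $G$ is not elementary abelian. Then

$$r\ge6,\qquad m\ge9,\qquad n_r=1,\qquad n_1\le2^{\,r-4}.$$

If $G\cong\mathbb Z_{p^s}^a\times\mathbb Z_p^b$ with $s\ge2$ and $a\ge1$, then $b\ge s+1$.

Thus the conjecture holds in rank at most 5 and in order $p^7$. Only finitely many types remain in each rank, and no group of the family studied in [10] contains a Paley set.

**Theorem C.** If an abelian group $G$ of square order contains a Paley set, then $G\cong A\times B$ with $|A|=|B|$. If moreover $G$ has rank at most 4, then $G\cong H\times H$ for some $H$.

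These theorems give two complete classifications.

**Theorem D.**

1. For an odd prime $p$, the group $\mathbb Z_{p^s}^r$ contains a Paley set if and only if $s=1$ or $r$ is even.
2. An abelian group of rank 3 contains a Paley set if and only if it is $\mathbb Z_p^3$ for an odd prime $p$.

The existence assertions in Theorem D are known. The contribution is nonexistence.

### Method

Leifman and Muzychuk [7] view a Galois-invariant subset of $\mathbb Z_{p^n}^2$ as a set of nodes in the tree of cyclic subgroups. A node of height $j$ contributes a multiple of $p^{j-1}$ to every character sum. Congruences for the character sums therefore control the set level by level, starting with the subgroups of order $p$ [7, Corollary 4.4 and Proposition 5.7].

We prove analogous congruences for arbitrary abelian $p$-groups, using combinations of characters that detect monomials on the first level of the tree. This gives a weighted degree bound that involves rounding up (Theorem 2). A Chevalley–Warning summation shows that a Paley set must attain the bound exactly, and the rounding then restricts the group. One boundary case needs a separate second-moment argument (Section 5).

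## 2. Preliminaries

Throughout, $p$ is an odd prime, $h=(p-1)/2$, $\zeta=e^{2\pi i/p}$ and $\lambda=\zeta-1$. Let $\eta$ be the Legendre symbol modulo $p$, and let $\gamma=\sum_a\eta(a)\zeta^a$, so that $\gamma^2=\eta(-1)p$.

Let $\nu$ be the $p$-adic valuation on the $p$-power cyclotomic fields, with $\nu(p)=1$. Then $\nu(\lambda)=1/(p-1)$, and $\gamma$ is a unit times $\lambda^h$ in $\mathbb Z[\zeta]$.

For a function $f$ on a group and a character $\xi$, put $\hat f(\xi)=\sum_xf(x)\xi(x)$.

Call a function on an abelian $p$-group *invariant* if $f((1+p)x)=f(x)$ for all $x$. Since $p$ is odd, the orbit of $x$ under multiplication by $1+p$ is the coset $x+\langle px\rangle$.

To a Paley set $D$ we attach its *sign function* $f$. It equals $0$ at $0$, equals $1$ on $D$, and equals $-1$ elsewhere. The standard character equations for $D$ read

$$\hat f(1)=0,\qquad \hat f(\xi)^2=(-1)^{(v-1)/2}\,v\quad(\xi\ne1).\tag{3}$$

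Conversely, (3) characterizes Paley sets, by Fourier inversion. The next lemma collects known facts.

**Lemma 1.** Let $f$ be the sign function of a Paley set in $G$. Let $p\mid v$, and let the Sylow $p$-subgroup $G_p$ be of type (1).

(a) If $v$ is a square, then $f(tx)=f(x)$ for all $t$ prime to $v$. Otherwise $G=G_p$, $m$ is odd, $\hat f(\xi)=\pm\gamma^m$ for $\xi\ne1$, and $f(tx)=\eta(t)f(x)$ for $p\nmid t$.

(b) The restriction of $f$ to $G_p$ is invariant, and all its Fourier coefficients have valuation at least $m/2$.

(c) If $n_1\ge2$, then $r\ge2$ and $n_1=n_2$.

*Proof.* (a) Suppose $v$ is not a square. By (3), the irrational number $\sqrt{(-1)^{(v-1)/2}v}$ lies in $\mathbb Q(e^{2\pi i/q})$ for every prime $q\mid v$. Two distinct such fields meet in $\mathbb Q$. So $v=p^m$ with $m$ odd, and (3) gives $\hat f(\xi)=\pm\gamma^m$.

In both cases, the Galois automorphism raising $v$-th roots of unity to the power $t$ sends $\hat f(\xi)$ to $\hat f(\xi^t)$. It fixes rational numbers and multiplies $\gamma$ by $\eta(t)$. Now apply Fourier inversion.

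(b) Write $G=G_p\times G'$. Apply (a) with $t\equiv1+p \pmod{|G_p|}$ and $t\equiv1\pmod{|G'|}$. This shows that $f$ is constant on $x+\langle px_p\rangle$, where $x_p$ is the component of $x$ in $G_p$. Each Fourier coefficient of $f|_{G_p}$ is $|G'|^{-1}$ times a sum of Fourier coefficients of $f$, so its valuation is at least $m/2$.

(c) Otherwise $p^{n_1-1}G_p=\langle z\rangle$ has order $p$. For a proportion $1-1/p$ of the elements $x$, the component $x_p$ has order $p^{n_1}$. For these $x$ we have $z\in\langle px_p\rangle$, and so $f(x+z)=f(x)$. Hence $\sum_xf(x)f(x+z)\ge v(1-2/p)>0$. But (3) shows that this sum equals $-1$. ∎

## 3. A weighted degree bound

In this section $G$ is the group (1). Identify its socle $S=\{x:px=0\}$ with $\mathbb F_p^r$ through

$$(u_1,\dots,u_r)\longmapsto(p^{n_1-1}u_1,\dots,p^{n_r-1}u_r).$$

For $f:G\to\mathbb Z$, let $P_f\in\mathbb F_p[u_1,\dots,u_r]$ be the unique polynomial of degree at most $p-1$ in each variable that represents $f|_S$ modulo $p$.

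For $\mathbf d\in\{0,\dots,p-1\}^r$ define

$$\Delta_k(\mathbf d)=\frac1{p-1}\sum_{i:\,n_i\ge k}d_i,\qquad c(\mathbf d)=\Delta_1(\mathbf d)+\sum_{k\ge2}\big\lceil\Delta_k(\mathbf d)\big\rceil .$$

Note that

$$\sum_{k\ge1}\Delta_k(\mathbf d)=\frac1{p-1}\sum_i n_id_i.\tag{4}$$

**Theorem 2.** Let $f:G\to\mathbb Z$ be invariant, and suppose that $\nu(\hat f(\xi))\ge\alpha$ for every character $\xi$. Then every monomial $u^{\mathbf d}$ of $P_f$ satisfies $c(\mathbf d)\le m-\alpha$.

For elementary abelian groups this is the familiar relation between divisibility of Fourier coefficients and polynomial degree.

*Proof.* For $\mathbf e\in\{0,\dots,p-1\}^r$ put

$$c'(\mathbf e)=\Delta_1(\mathbf e)+\sum_{k\ge2}\lfloor\Delta_k(\mathbf e)\rfloor.$$

We first prove, with the convention $0^0=1$, that

$$c'(\mathbf e)<\alpha\quad\Longrightarrow\quad\sum_{u\in S}f(u)\,u^{\mathbf e}=0\ \text{ in }\mathbb F_p.\tag{5}$$

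*Step 1: cutting the monomial into blocks.* Write $u^{\mathbf e}=u_{i_1}u_{i_2}\cdots u_{i_E}$ with $i_1\le\dots\le i_E$, and put $J=\lfloor E/(p-1)\rfloor$. For $0\le j\le J$, let block $j$ consist of the positions $y\in\{1,\dots,E\}$ with $\lfloor y/(p-1)\rfloor=j$. Let $a_j$ be its size. Then

$$a_0\le p-2,\qquad a_j\le p-1\quad(j\ge1).$$

For $j\ge1$ put $N_j=n_{i_{j(p-1)}}$. Every variable $u_i$ in block $j$ has $n_i\le N_j$.

The variables with $n_i\ge k$ occupy exactly the first $(p-1)\Delta_k(\mathbf e)$ positions. So exactly $\lfloor\Delta_k(\mathbf e)\rfloor$ of the numbers $N_1,\dots,N_J$ are at least $k$. Therefore

$$\frac E{p-1}+\sum_{j=1}^J(N_j-1)=c'(\mathbf e).\tag{6}$$

Apply to each nonempty block the polarization identity

$$a!\;y_1\cdots y_a=\sum_{I\subseteq\{1,\dots,a\}}(-1)^{a-|I|}\Big(\sum_{i\in I}y_i\Big)^a.$$

Each $a_j!$ is invertible modulo $p$. Hence it suffices to prove

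$$\sum_{u\in S}f(u)\prod_{j=0}^J\ell_j(u)^{a_j}=0\ \text{ in }\mathbb F_p\tag{7}$$

whenever each $\ell_j$ is a linear form in the variables of block $j$.

*Step 2: a test function.* Extend the character $\zeta^{\ell_j(u)}$ of $S$ to a character $\xi_j$ of $G$ that is trivial on every cyclic factor whose variable is absent from block $j$. For $j\ge1$, the order of $\xi_j$ divides $p^{N_j}$. Define functions on $G$ by

$$T_0=\Big(\frac{\xi_0-1}{\lambda}\Big)^{a_0},\qquad T_j=\Big(\frac{\xi_j-1}{\lambda}\Big)^{a_j}\cdot\frac1{p^{N_j-1}}\sum_{t=0}^{p^{N_j-1}-1}\xi_j^{\,pt}\quad(j\ge1),$$

and let $T=T_0T_1\cdots T_J$.

By (6), $T$ is a linear combination of characters whose coefficients have valuation at least $-c'(\mathbf e)$. Hence

$$\nu\Big(\sum_{x\in G}f(x)T(x)\Big)\ge\alpha-c'(\mathbf e)>0.\tag{8}$$

*Step 3: only the socle contributes.* For $j\ge1$, the second factor of $T_j$ is the indicator function of $\{x:\xi_j(x)^p=1\}$. So $T_j$ is invariant and takes values in $\mathbb Z[\zeta]$.

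Let $O=x+\langle px\rangle$ be an orbit outside $S$, so that $p$ divides $|O|$. The sum of any character over $O$ is either $0$ or $|O|$ times a root of unity. Expanding $T_0$ by the binomial theorem gives

$$\nu\Big(\sum_{y\in O}T_0(y)\Big)\ge1-\frac{a_0}{p-1}>0.$$

The function $fT_1\cdots T_J$ is constant and integral on $O$. So the contribution of $O$ to the sum in (8) has positive valuation. It follows that $\sum_{u\in S}f(u)T(u)$ has positive valuation.

On $S$ we have $T_j(u)\equiv\ell_j(u)^{a_j}\pmod\lambda$, because $(\zeta^a-1)/\lambda\equiv a\pmod\lambda$. This proves (7), and hence (5).

*Step 4: from moments to monomials.* The function $c$ is nondecreasing in each coordinate. So we may assume that $\mathbf d$ is coordinatewise maximal among the exponents occurring in $P_f$. Put $e_i=p-1-d_i$. Recall that

$$\sum_{y\in\mathbb F_p}y^a=\begin{cases}-1&\text{if $a$ is a positive multiple of $p-1$,}\\0&\text{otherwise.}\end{cases}\tag{9}$$

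A monomial $u^{\mathbf d'}$ of $P_f$ can therefore contribute to $\sum_uP_f(u)u^{\mathbf e}$ only if $d_i'\ge d_i$ for all $i$. By maximality, this means $\mathbf d'=\mathbf d$. The sum is thus $(-1)^r$ times the coefficient of $u^{\mathbf d}$, which is nonzero. By (5), $c'(\mathbf e)\ge\alpha$.

Finally, $\Delta_k(\mathbf d)+\Delta_k(\mathbf e)$ is the integer $\#\{i:n_i\ge k\}$. Hence $c(\mathbf d)+c'(\mathbf e)=m$, and $c(\mathbf d)\le m-\alpha$. ∎

## 4. Proofs of Theorems A and C

Let $f$ be the sign function of a Paley set, restricted to a Sylow $p$-subgroup of type (1). By Lemma 1(b) and Theorem 2,

$$c(\mathbf d)\le m/2\quad\text{for every monomial $u^{\mathbf d}$ of }P_f.\tag{10}$$

If $m$ is odd, then $P_f(tu)=t^hP_f(u)$ for $t\in\mathbb F_p^*$, by Lemma 1(a). So every monomial of $P_f$ has degree congruent to $h$ modulo $p-1$. That is,

$$\Delta_1(\mathbf d)\in\tfrac12+\mathbb Z\qquad(m\text{ odd}).\tag{11}$$

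The next lemma is the summation argument from the Chevalley–Warning theorem.

**Lemma 3.** For each $1\le j\le r$, the polynomial $P_f$ has monomials $u^{\mathbf d}$ and $u^{\mathbf d'}$, possibly equal, that involve only $u_1,\dots,u_j$ and satisfy $d_i+d_i'\ge p-1$ for all $i\le j$.

*Proof.* The function $f^2$ equals $0$ at $0$ and $1$ elsewhere. Hence

$$\sum_{u_1,\dots,u_j}P_f(u_1,\dots,u_j,0,\dots,0)^2=p^j-1\ne0\ \text{ in }\mathbb F_p.$$

Expand the square and use (9). ∎

**Proof of Theorem A(1) and Theorem C.** Take $j=r$ in Lemma 3. By (4) and (10),

$$m\le\sum_{k\ge1}\big(\Delta_k(\mathbf d)+\Delta_k(\mathbf d')\big)\le c(\mathbf d)+c(\mathbf d')\le m.$$

Equality holds throughout. So $\Delta_k(\mathbf d)$ is an integer for every $k\ge2$, and $\sum_k\Delta_k(\mathbf d)=c(\mathbf d)=m/2$.

Let $\mu_k=\#\{i:n_i=k\}$ and $b_k=\Delta_k(\mathbf d)-\Delta_{k+1}(\mathbf d)$. Then

$$0\le b_k\le\mu_k,\qquad b_k\in\mathbb Z\ \ (k\ge2),\qquad\sum_kk\,b_k=m/2.$$

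If $m$ is odd, then $b_1\in\frac12+\mathbb Z$. The groups

$$A=\mathbb Z_p^{\,b_1-1/2}\times\prod_{k\ge2}\mathbb Z_{p^k}^{\,b_k},\qquad B=\mathbb Z_p^{\,\mu_1-b_1-1/2}\times\prod_{k\ge2}\mathbb Z_{p^k}^{\,\mu_k-b_k}$$

both have order $p^{(m-1)/2}$. This proves Theorem A(1).

If $m$ is even, then $b_1$ is an integer, and $\prod_k\mathbb Z_{p^k}^{b_k}$ is a direct factor of order $p^{m/2}$. Applying this to every Sylow subgroup proves the first assertion of Theorem C.

For the second assertion, we have just seen that $(n_1,\dots,n_r)$ splits into two parts of equal sum. In particular $r\ge2$, and $n_1=n_2=n$ by Lemma 1(c). There are two cases beyond $r=2$.

- A triple $(n,n,k)$ with $1\le k\le n$ has no such splitting.
- Consider $(n,n,k,l)$ with $n\ge k\ge l\ge1$. If the first two entries lie in different parts, then $k=l$. If they lie in the same part, then $2n\le k+l$, so again $k=l$.

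So in rank at most 4, every Sylow subgroup is the direct square of a group. ∎

**Proof of Theorem A(2).** Apply Lemma 3 with the given $j$. Both monomials involve only variables with $n_i\ge n_j$. So for $2\le k\le n_j$, both satisfy $\Delta_k=\Delta_1$, and (11) gives $\lceil\Delta_k\rceil=\Delta_k+\frac12$. By (4) and (10),

$$m\ge c(\mathbf d)+c(\mathbf d')\ge(n_1+\dots+n_j)+(n_j-1).$$

This is the stated inequality. By downward induction on $j$, it implies that every integer from $0$ to $n_j+\dots+n_r$ is a subsum of $n_j,\dots,n_r$. This gives direct factors of all orders. ∎

**Proof of Theorem A(3).** Apply Lemma 3 with $j=2t$. One of the two monomials, say $u^{\mathbf d}$, has $\Delta_1(\mathbf d)\ge t$. By (11), $\Delta_1(\mathbf d)\ge t+\frac12$.

Put $\rho_k=\#\{i\le2t:n_i\ge k\}$. Each variable contributes at most 1 to $\Delta_1$, so

$$\Delta_k(\mathbf d)\ge\Delta_1(\mathbf d)-(2t-\rho_k)\ge\rho_k-t+\tfrac12.$$

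Hence

$$\lceil\Delta_k(\mathbf d)\rceil\ge\max(0,\rho_k-t+1)=\#\{i:t\le i\le2t,\ n_i\ge k\}.$$

Summing over $k\ge1$, and using (10) and (11), we obtain

$$n_t+\dots+n_{2t}\le c(\mathbf d)+\tfrac12\le\tfrac{m+1}2.\qquad∎$$

## 5. A boundary family

The groups in the next proposition satisfy both (2) and the conclusions of Theorem A. We need the case $s=2$.

**Proposition 4.** For $s\ge2$, the group $\mathbb Z_{p^s}^2\times\mathbb Z_p^{2s-1}$ contains no Paley set.

We first prove an inequality in one variable.

**Lemma 5.** Let $\kappa$ be an odd integer, and let $F:\mathbb F_p\to\mathbb Z$ take only odd values. Suppose that $F-\kappa\eta$ is represented modulo $p$ by a polynomial of degree less than $h$. Then

$$\sum_{t\in\mathbb F_p^*}\Big|\sum_aF(a)\zeta^{ta}\Big|^2\ge p\,(p^2-\kappa^2).$$

*Proof.* Put $\Phi=\sum_aF(a)\zeta^a$ and $R=F-\kappa\eta$. Expanding $\zeta^a=(1+\lambda)^a$ gives

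$$\Phi-\kappa\gamma=\sum_{i\ge0}\lambda^i\sum_{a=0}^{p-1}R(a)\binom ai .$$

For $i\le h$, the inner summand is represented modulo $p$ by a polynomial of degree less than $p-1$. By (9), the inner sum is then divisible by $p$, and so by $\lambda^{h+1}$. Hence $\Phi\equiv\kappa\gamma\pmod{\lambda^{h+1}}$.

Also $\Phi=\sum_a(F(a)-1)\zeta^a$ is divisible by 2. Since $2$ and $\gamma$ are coprime, we can write

$$\Phi=2\gamma\beta,\qquad\beta\in\mathbb Z[\zeta],\qquad2\beta\equiv\kappa\pmod\lambda.$$

Write $\beta=\sum_{a=0}^{p-1}\beta_a\zeta^a$ with $\beta_a\in\mathbb Z$, and put $j=(p+\kappa)/2$. Then $\sum_a\beta_a\equiv j\pmod p$. Adding the same integer to all $\beta_a$ does not change $\beta$, so we may assume $\sum_a\beta_a=j$.

By Parseval's identity and $\beta_a^2\ge\beta_a$,

$$\sum_{t\ne0}\Big|\sum_a\beta_a\zeta^{ta}\Big|^2=p\sum_a\beta_a^2-j^2\ge j(p-j)=\frac{p^2-\kappa^2}4.$$

Every conjugate of $2\gamma$ has squared modulus $4p$, and the lemma follows. ∎

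**Proof of Proposition 4.** Suppose that $f$ is the sign function of a Paley set. Here $m=4s-1$. The socle is $S=K\times W$, where $K=p^{s-1}G\cong\mathbb F_p^2$ and $W=\mathbb F_p^{2s-1}$. Write its elements as $(u,w)$.

Let $\ell$ run over $p+1$ pairwise nonproportional nonzero linear forms on $K$. Define

$$F_\ell(a,w)=\sum_{\ell(u)=a}f(u,w),\qquad M(w)=\sum_{u\in K}f(u,w),$$

$$V_\ell(w)=\sum_{t\in\mathbb F_p^*}\Big|\sum_aF_\ell(a,w)\zeta^{ta}\Big|^2 .$$

Parseval's identity on $K$ gives

$$M(w)^2+\sum_\ell V_\ell(w)=\begin{cases}p^4&(w\ne0),\\ p^4-p^2&(w=0).\end{cases}\tag{12}$$

*Step 1: the fibre $w=0$.* By Lemma 1(a), $F_\ell(a,0)=\kappa_\ell\,\eta(a)$, where $\kappa_\ell=F_\ell(1,0)$. This integer is a sum of $p$ signs, so it is odd. We get $M(0)=0$ and $V_\ell(0)=p(p-1)\kappa_\ell^2$. By (12),

$$\sum_\ell\kappa_\ell^2=p(p+1).\tag{13}$$

*Step 2: the fibres $w\ne0$.* Consider a monomial of $P_f$ whose degree in $u$ exceeds $p-1=2h$. It has $\lceil\Delta_k\rceil=2$ for $2\le k\le s$. So (10) gives

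$$\Delta_1\le\frac{4s-1}2-2(s-1)=\frac32,$$

which says that its total degree is at most $3h$. Consequently, every monomial that involves $w$ has degree less than $3h$ in $u$. Thus $P_f(u,w)-P_f(u,0)$ has degree less than $3h$ in $u$.

Choose linear coordinates $(a,y)$ on $K$ with $a=\ell(u)$. By (9), summing over $y$ lowers the degree by at least $p-1$. So $F_\ell(a,w)-\kappa_\ell\eta(a)$ is represented modulo $p$ by a polynomial in $a$ of degree less than $h$. Summing over $a$ also shows that $p\mid M(w)$.

Now let $w\ne0$. Then $M(w)$ and all $F_\ell(a,w)$ are odd. Hence $M(w)^2\ge p^2$, and Lemma 5 gives $V_\ell(w)\ge p(p^2-\kappa_\ell^2)$. By (13), these lower bounds add up to

$$p^2+(p+1)p^3-p^2(p+1)=p^4.$$

By (12), they are all equalities:

$$V_\ell(w)=p\,(p^2-\kappa_\ell^2)\qquad(w\ne0).\tag{14}$$

*Step 3: summing over the fibres.* Let $\theta$ be a character of $S$ that is nontrivial on $K$. It has $p^{2s-2}$ extensions to $G$, all of order $p^s$. They form $p^{s-1}$ orbits of size $p^{s-1}$ under $\xi\mapsto\xi^{1+p}$.

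On each orbit, $\hat f$ is constant and equal to $\pm\gamma^m$. The number of orbits is odd, so

$$\sum_{x\in S}f(x)\theta(x)=p^{2-2s}\sum_{\xi|_S=\theta}\hat f(\xi)$$

is an odd multiple of $p^{1-s}\gamma^m$. Its squared modulus is therefore at least $p^{m+2-2s}=p^2|W|$.

Apply Parseval's identity on $W$ to each of the $p-1$ functions $w\mapsto\sum_uf(u,w)\zeta^{t\ell(u)}$ with $t\ne0$. This gives

$$\sum_{w\in W}V_\ell(w)\ge(p-1)p^2|W|.$$

Substituting (14) and the value of $V_\ell(0)$, we find

$$0\le p(p-1)\kappa_\ell^2+(|W|-1)\,p\,(p^2-\kappa_\ell^2)-(p-1)p^2|W|=p\,(|W|-p)\,(p-\kappa_\ell^2).$$

Since $s\ge2$, we have $|W|>p$. So $\kappa_\ell^2\le p$ for every $\ell$. Then (13) forces $\kappa_\ell^2=p$, which is impossible for a prime $p$. ∎

## 6. Proofs of Theorems B and D

**Proof of Theorem B.** By Lemma 1(c), $n_1=n_2=s\ge2$. By Theorem A(2), $n_r=1$. Hence $r\ge3$.

Put $R_j=n_j+\dots+n_r$, with $R_{r+1}=0$. Theorem A(3) with $t=1$ gives

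$$2s\le1+R_3.\tag{15}$$

So $R_3\ge3$, which excludes $r=3$. We may therefore take $t=2$ in Theorem A(3), and obtain

$$n_3+n_4\le1+R_5.\tag{16}$$

This excludes $r=4$.

If $r=5$, then $R_5=1$. Now (16) gives $n_3=n_4=1$, and (15) gives $s=2$. So $G\cong\mathbb Z_{p^2}^2\times\mathbb Z_p^3$, contrary to Proposition 4.

Hence $r\ge6$. It follows that $m\ge8$, and so $m\ge9$ because $m$ is odd.

Theorem A(2) says that $1+R_j\le2(1+R_{j+1})$. Thus $1+R_5\le2^{r-4}$. By (15) and (16),

$$2s\le1+R_3\le2(1+R_5)\le2^{r-3}.$$

Finally, let $G\cong\mathbb Z_{p^s}^a\times\mathbb Z_p^b$. If $a$ is even, Theorem A(3) with $t=a/2$ gives $b\ge2s-1\ge s+1$. If $a$ is odd, the groups $A$ and $B$ of Theorem A(1) contain different numbers of factors $\mathbb Z_{p^s}$. Their $b-1$ factors $\mathbb Z_p$ must make up the difference in order, so $b-1\ge s$. ∎

**Proof of Theorem D.** (1) Let $s\ge2$ and let $r$ be odd. The group $\mathbb Z_{p^s}^r$ has no direct factor of order $p$, and it is not a product of two groups of equal order. By Theorems A(1) and C, it contains no Paley set.

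For $s=1$, take the nonzero squares of $\mathbb F_{p^r}$.

For $r=2d$, we recall the local ring construction of [8], in the tree form of [7]. Let $R$ be the Galois ring of characteristic $p^s$ with residue field of order $q=p^d$. Then $R^2\cong\mathbb Z_{p^s}^r$ as a group.

The cyclic submodules of $R^2$ form a tree under inclusion. The root $0$ has $q+1$ sons, and every other internal node has $q$ sons. The leaves are the free submodules of rank one.

Put $\varepsilon(0)=0$. Give all other nodes signs $\varepsilon=\pm1$ so that the value at each internal node is the sum of the values at its sons. This is possible because $q$ is odd. Define

$$f(x)=\varepsilon(Rx)=\sum_{C\text{ a leaf}}\varepsilon(C)\,1_C(x).$$

The characters of $R^2$ are $\xi_y(x)=\psi(x_1y_2-x_2y_1)$ for $y\in R^2$, where $\psi$ is a generating additive character of $R$. Each leaf is its own annihilator under this pairing. So $\hat f(\xi_y)=q^sf(y)$, which gives (3).

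(2) A group of rank 3 is not of the form $H\times H$. So if it contains a Paley set, its order is not a square, by Theorem C. By Lemma 1(a) and Theorem B, it is $\mathbb Z_p^3$. The converse is contained in part 1. ∎

**What remains.** By (2) and Theorem B, a counterexample to the conjecture has $m\ge9$. For $m=9$ the only candidates are $\mathbb Z_{p^2}^2\times\mathbb Z_p^5$ and $\mathbb Z_{p^2}^3\times\mathbb Z_p^3$. The results here do not decide these two groups.

## References

1. P. Camion and H. B. Mann, Antisymmetric difference sets, *J. Number Theory* 4 (1972), 266–268.
2. Y. Q. Chen and T. Feng, Paley type group schemes from cyclotomic classes and Arasu–Dillon–Player difference sets, arXiv:1210.2801.
3. Y. Q. Chen, Q. Xiang and S. K. Sehgal, An exponent bound on skew Hadamard abelian difference sets, *Des. Codes Cryptogr.* 4 (1994), 313–317.
4. J. A. Davis, Partial difference sets in $p$-groups, *Arch. Math.* 63 (1994), 103–110.
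5. R. Egan, I. Kotsireas, S. London and P. Ó Catháin, Recent progress in the construction of Hadamard matrices, arXiv:2610.27175.
6. E. C. Johnsen, Skew-Hadamard abelian group difference sets, *J. Algebra* 4 (1966), 388–402.
7. Y. I. Leifman and M. E. Muzychuk, Strongly regular Cayley graphs over primary abelian groups of rank 2, arXiv preprint, March 2006.
8. K. H. Leung and S. L. Ma, Partial difference sets with Paley parameters, *Bull. London Math. Soc.* 27 (1995), 553–564.
9. J. Polhill, Paley partial difference sets in groups of order $n^4$ and $9n^4$ for any odd $n>1$, *J. Combin. Theory Ser. A* 117 (2010).
10. C. Salazar-Lazaro, Generalized skew Hadamard difference sets, arXiv:1405.0045.
11. Z. Wang, New necessary conditions for Paley type partial difference sets in Abelian groups, arXiv:1901.10063.
12. Z. Wang, Paley type partial difference sets in abelian groups, *J. Combin. Des.* 28, 149–152; arXiv:1908.07055.
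13. Q. Xiang, Note on Paley type partial difference sets, in *Groups, Difference Sets, and the Monster*, de Gruyter, 1996.
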